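\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}\def\CC{\mathbb{C}}
\def\NC{\mathrm{NC}}\def\ii{\mathrm{i}}\def\eps{\varepsilon}
\def\bx{\mathbf{x}}\def\bb{\mathbf{b}}\def\one{\mathbf{1}}
\def\cE{\mathcal{E}}\def\cL{\mathcal{L}}\def\cR{\mathcal{R}}\def\cW{\mathcal{W}}
\def\fh{\mathfrak{h}}\def\ff{\mathfrak{f}}\def\se{\mathsf{e}}\def\sr{\mathsf{r}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Permutations with no $k$-nesting are not P-recursive}
\author{Claude}
\date{Autonomous unpublished manuscript}
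\maketitle

\begin{abstract}
Burrill, Elizalde, Mishna, and Yen conjectured that the generating function for permutations with no $k$-nesting is not D-finite for any $k\geq 3$. Marberg asked for which $k$ and $r$ the analogous series for $r$-colored permutations is D-finite. We prove the conjecture and answer the question: the series is D-finite if and only if $r(k-1)\leq 1$. These permutations are counted by walks in a polyhedral cone of dimension $2r(k-1)-1$, and the leading asymptotic exponent depends on a Dirichlet eigenvalue with no known formula. We bypass this eigenvalue by showing that the obtuse ridges of the cone produce a second exponent, which differs from the first by an explicit irrational number. We also show that the corresponding series for colored tangled diagrams is always D-finite.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Introduction}

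Let $\sigma$ be a permutation of $[n]=\{1,\dots,n\}$. Its \emph{upper arcs} are the pairs $(i,\sigma(i))$ with $i\leq\sigma(i)$, and its \emph{lower arcs} are the pairs $(\sigma(i),i)$ with $\sigma(i)<i$. Following Corteel \cite{Cor} and Burrill, Mishna, and Post \cite{BMP}, we say that $k$ upper arcs $(i_t,j_t)$ form a \emph{$k$-crossing} or a \emph{$k$-nesting} if, respectively,
\[ i_1<\dots<i_k\leq j_1<\dots<j_k\qquad\text{or}\qquad i_1<\dots<i_k\leq j_k<\dots<j_1 .\]
For lower arcs the definition is the same, with the middle inequality strict. In $\sigma=54312$, for example, the upper arcs $(1,5),(2,4),(3,3)$ form a $3$-nesting and the lower arcs $(1,4),(2,5)$ form a $2$-crossing.

An \emph{$r$-colored permutation} is a permutation with a label from $[r]$ on each arc. In this setting the arcs of a crossing or nesting must all have the same label. The symmetry discovered for set partitions by Chen, Deng, Du, Stanley, and Yan \cite{CDDSY} has the following counterpart.

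\begin{theorem}[See \cite{BMP,Yen,Mar}]\label{sym-thm}
As many $r$-colored permutations of $[n]$ avoid $k$-crossings as avoid $k$-nestings.
\end{theorem}

Write $\NC^{Permute}_k(n,r)$ for this common number. For $k=2$ and $r=1$ it is the $n$th Catalan number \cite{BMP}. For $k=3$ and $r=1$ its values for $n\geq1$ are $1,2,6,24,118,675,4333,30464,\dots$.

Recall that a power series is \emph{D-finite} if it satisfies a nonzero linear differential equation with polynomial coefficients. Equivalently, its coefficients are \emph{P-recursive}, that is, they satisfy a linear recurrence with polynomial coefficients. After failing to fit such an equation to eighty terms, Burrill, Elizalde, Mishna, and Yen proposed the following.

\begin{conjecture}[See \cite{BEMY}]\label{bemy}
The series $\sum_{n\geq0}\NC^{Permute}_k(n,1)x^n$ is not D-finite for any $k\geq3$.
\end{conjecture}

Marberg \cite[\S5.3]{Mar} asked for a classification of all pairs $(k,r)$ for which the colored series is D-finite, and noted that even the case $k=r=2$ was undecided. We know of no earlier proof of non-D-finiteness for any pair $(k,r)$.

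There is a well-understood obstacle. Our numbers count excursions in a cone, and by the work of Denisov and Wachtel \cite{DW} such counts grow like $\mu^nn^{-\nu}$, where $\nu$ is determined by the first Dirichlet eigenvalue of the spherical cross-section of the cone. A D-finite series with integer coefficients and positive radius of convergence must have $\nu$ rational. In the plane $\nu$ is explicit, and Bostan, Raschel, and Salvy \cite{BRS} used this to settle the excursion series of the nonsingular quadrant models with small steps. In dimension three or more, formulas for the eigenvalue are known only for special cones, such as the chambers of finite reflection groups \cite{BPRT,GHR}. Hillairet, Jenne, and Raschel \cite{HJR} proposed looking at a later exponent instead. They carried this out for Brownian motion, as the required expansions were not available for lattice walks.

\subsection{Results}

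Our main theorem proves Conjecture \ref{bemy} and answers Marberg's question.

\begin{theorem}\label{main}
Let $k,r$ be positive integers. The series $\sum_{n\geq0}\NC_k^{Permute}(n,r)x^n$ is D-finite if and only if $r(k-1)\leq1$.
\end{theorem}

We deduce this from an asymptotic expansion.

\begin{theorem}\label{expansion}
Suppose $r(k-1)\geq2$. Put $N=2r(k-1)$ and
\[\gamma=\frac{\pi}{\arccos\bigl(-1/(N-1)\bigr)} .\]
There are real numbers $\nu>0$ and $A_0,\dots,A_5$, with $A_0>0$ and $A_5\neq0$, such that as $t\to\infty$
\[ \sum_{n\geq0}\NC_k^{Permute}(n,r)\frac{t^{2n}}{(2n)!}
=\frac{e^{Nt}}{t^{\nu}}\Bigl(A_0+\frac{A_1}{t^{1/2}}+\frac{A_2\log t+A_3}{t}+\frac{A_4}{t^{3/2}}+\frac{A_5+o(1)}{t^{\gamma}}\Bigr).\]
\end{theorem}

The number $\gamma$ is irrational and lies in $(3/2,2)$. In the two smallest cases, $(k,r)=(3,1)$ and $(2,2)$, it equals $1.644\ldots$. Whatever $\nu$ may be, the exponents $\nu$ and $\nu+\gamma$ cannot both be rational.

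The term $t^{-\gamma}$ is a lattice effect. It measures the failure of the Brownian approximation along the faces of codimension two at which the cone has dihedral angle $\pi/\gamma$. Section \ref{prelim} describes the walks. Section \ref{cone} shows that the higher eigenvalues of the cone are too large to interfere. Section \ref{plane} solves the planar lattice problem transverse to an obtuse face and extracts a nonzero constant. Sections \ref{approx} and \ref{enum} show that $A_5$ is a nonzero multiple of that constant. In Section \ref{ext} we answer the other question posed in \cite{Mar}, on tangled diagrams.

\begin{remark}
Several ingredients have precedents. Corrections with exponent $2\pi/\theta$ at a corner of angle $\theta$ are familiar in numerical analysis \cite{BR}, and expansions beyond the leading term for quadrant walks appear in \cite{ENR}. Section \ref{plane} combines the discrete exponentials of \cite{Ken} with the Sommerfeld--Malyuzhinets method for wedges \cite{ON}; for other discrete harmonic functions in a quadrant see \cite{Ras}. Lemma \ref{gap} uses symmetry as in \cite{CFM} and compares spectra by transport as in \cite{Mil}. Lemma \ref{close} uses self-similar variables in the manner of \cite{GW}.
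\end{remark}

\section{Preliminaries}\label{prelim}

Until the proof of Theorem \ref{main} we fix $k,r$ with $m:=r(k-1)\geq2$, and set
\[ N=2m,\qquad d=N-1,\qquad \theta=\arccos(-1/d),\qquad \gamma=\pi/\theta,\qquad a_n=\NC_k^{Permute}(n,r).\]
Since $d\geq3$ we have $\pi/2<\theta<2\pi/3$, so $3/2<\gamma<2$. The only rational cosines of rational multiples of $\pi$ are $0,\pm\frac12,\pm1$, so $\gamma$ is irrational.

We use one fact from \cite{CDDSY}, as restated in \cite[\S2]{Mar}. Partial matchings of $[n]$ are in bijection with sequences $\varnothing=\lambda^0,\dots,\lambda^n=\varnothing$ of Young diagrams in which step $i$ adds a box, deletes a box, or does nothing. These three cases occur when $i$ is a left endpoint, a right endpoint, or isolated. The size of the largest nesting is the largest number of rows of any $\lambda^i$. The next lemma is a form of the correspondences in \cite{BMP,Yen} and \cite[\S5.3]{Mar}.

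\begin{lemma}\label{walks}
Consider $r$ ``upper'' and $r$ ``lower'' Young diagrams, each confined to $k-1$ rows. Then $a_n$ counts the sequences of $2n$ moves which begin and end with all diagrams empty and obey the following rules. An odd-numbered move adds a box to an upper diagram or deletes one from a lower diagram. An even-numbered move deletes a box from an upper diagram or adds one to a lower diagram.
\end{lemma}

\begin{proof}
Join $2i-1$ to $2\sigma(i)$ for each $i$. This identifies permutations of $[n]$ with the complete matchings of $[2n]$ in which every arc joins an odd number to an even number. Upper arcs become the arcs with odd left endpoint, and nestings of upper or of lower arcs become ordinary nestings. Sort the arcs into $2r$ classes by side and color, and apply the bijection above to each class.
\end{proof}

Let $\omega\in\ZZ^N$ consist of $m$ entries $1$ followed by $m$ entries $-1$. Consider the $N$-regular graph whose vertices are the $\bx\in\ZZ^N$ of \emph{level} $l:=\omega\cdot\bx\in\{0,1\}$, in which each $\bx$ of level $0$ is adjacent to the points $\bx+\omega_i\mathbf e_i$. Let $\Omega$ be the set of vertices with positive coordinates. Functions on $\Omega$ are always extended by zero. Define
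\[ H\phi(\bx)=2\sum_{\bx'\sim\bx}\bigl(\phi(\bx)-\phi(\bx')\bigr)\quad(\bx\in\Omega),\qquad
\cE(\phi)=\langle\phi,H\phi\rangle=2\sum_{\text{edges}}\bigl(\phi(\bx)-\phi(\bx')\bigr)^2 .\]
Thus $H=2(N-\mathcal A)$, where $\mathcal A$ is the adjacency operator of $\Omega$.

Cut the coordinates into $2r$ consecutive blocks of length $k-1$. The \emph{chamber} is the set where every block is strictly decreasing. Encode a diagram $\lambda$ by the block $(\lambda_i+k-i)_{i<k}$, listing the upper diagrams first. Then Lemma \ref{walks} says that $a_n$ counts closed walks of length $2n$ in the chamber of $\Omega$, based at the vertex $\bx^0$ which encodes the empty diagrams.

Let $\Gamma=(S_{k-1}\wr S_r)^2$ act by permuting coordinates within blocks and blocks within each half. Call a function \emph{alternating} if it changes sign under transpositions within a block and is invariant under permutations of the blocks in each half. Let $\delta$ be the alternating function of norm one which is supported on $\Gamma\bx^0$ and positive at $\bx^0$. A step in $\Omega$ which leaves the chamber lands where two entries of a block agree, and alternating functions vanish there. Hence $a_n=\langle\delta,\mathcal A^{2n}\delta\rangle$, and
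\begin{equation}\label{heat}
u(t):=e^{-tH}\delta\qquad\text{satisfies}\qquad \|u(t)\|^2=e^{-4Nt}\sum_{n\geq0}a_n\frac{(4t)^{2n}}{(2n)!}.
\end{equation}
The chamber of $\Omega$ is connected, since boxes can be deleted one at a time. So $u(t)$ is positive on it for $t>0$.

Finally we draw the graph in the $d$-dimensional space $V=\omega^\perp$, identifying $\bx$ with
\[ v=\bx-(l\omega+\one)/N,\qquad \one=(1,\dots,1).\]
The edges from level $0$ to level $1$ are the vectors $\bb_i=\omega_i\mathbf e_i-\omega/N$. They satisfy $\sum\bb_i=0$ and $\sum\bb_i\otimes\bb_i=\mathrm{id}_V$. The set $\Omega$ consists of the vertices in the polyhedron
\[ D=\{v\in V: v_i>-1/N\text{ for }i\leq m,\ \ v_j>0\text{ for }j>m\},\]
and every other vertex adjacent to $\Omega$ lies exactly on $\partial D$. So if $\phi$ is smooth and vanishes on $\partial D$, Taylor's formula gives
\begin{equation}\label{taylor}
H\phi=-\Delta\phi\pm\mathcal T\phi+O(|\nabla^4\phi|),
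\end{equation}
where $\mathcal T$ is a fixed operator of order three and the sign depends only on the level. We normalize Lebesgue measure on $V$ so that the vertices have density one.

\section{Harmonic functions on the cone}\label{cone}

Let $K=\{v\in V: v_i>0\text{ for all }i\}$. Write $\rho_{ij}(v)$ for the distance from $v$ to $V_{ij}=\{v_i=v_j=0\}$, and put $\rho=\min_{i<j}\rho_{ij}$. The wedge $\{v_i,v_j>0\}$ has opening $\theta$ if the pair $(i,j)$ is \emph{mixed}, meaning $i\leq m<j$, and opening $\pi-\theta$ otherwise. For a mixed pair the map
\begin{equation}\label{zeta}
\zeta=2\sin(\theta/2)\bigl(v_ie^{-\ii\theta/2}+v_je^{\ii\theta/2}\bigr)
\end{equation}
is a similarity from $V_{ij}^\perp$ onto $\CC$ which takes the wedge to $|\arg\zeta|<\theta/2$. A \emph{ridge} is a nonempty set of points of $\overline K$ at which two given coordinates vanish and no others do. Let $F$ be the union of the mixed ridges.

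The alternating Dirichlet eigenfunctions of the spherical section of $K$ extend to homogeneous harmonic functions. Let $p<p_2\leq p_3\leq\cdots$ be their degrees, and let $h$ be the first of them, chosen positive in the chamber. As $K$ lies in a wedge of opening $\pi-\theta<\pi/2$, we have $p>2$. We put $\nu=p+d/2$.

\begin{lemma}\label{gap}
We have $p_2\geq p+2$.
\end{lemma}

\begin{proof}
Regard each block as the spectrum of a Hermitian matrix of size $k-1$. Let $\tilde V$ be the space of $2r$-tuples $X$ of such matrices in which the two halves have equal total trace. Let $\tilde K\subset\tilde V$ be the convex cone of positive definite tuples. The group $(U(k-1)\wr S_r)^2$ acts on $\tilde V$ and fixes only the multiples of $\mathbf I=(I,\dots,I)$. Let $\Pi$ be the product of the Vandermonde determinants of the blocks. By the radial formula for the Laplacian on Hermitian matrices, division by $\Pi$ identifies alternating functions on $K$ with invariant functions on $\tilde K$ and intertwines the Dirichlet Laplacians.

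In particular $\tilde h=h/\Pi$ is positive, and $\tilde he^{-|X|^2/4}$ is the ground state of $-\Delta+|X|^2/4$ on $\tilde K$. By Brascamp and Lieb \cite[\S6]{BL}, the ground state of this operator on a convex set is $e^{-|X|^2/4}$ times a log-concave function. So the probability measure $\mu\propto\tilde h^2e^{-|X|^2/2}dX$ has a log-concave density with respect to the standard Gaussian measure $G$. Caffarelli's theorem \cite{Caf} states that the Brenier map $T$ from $G$ to such a measure is $1$-Lipschitz. Thus $\nabla T$ is symmetric and $0\leq\nabla T\leq I$ almost everywhere. By uniqueness, $T$ commutes with the group.

Suppose $p_2<p+2$, and let $h'$ be a harmonic function of degree $p_2$ as above. The functions $1$, $\phi_1=h'/h$, and $\phi_2=|X|^2-\int|X|^2d\mu$ are invariant eigenfunctions of the form $\int|\nabla\phi|^2d\mu$, with eigenvalues $0$, $p_2-p$, and $2$. Choose a nonzero combination $\phi$ of $\phi_1$ and $\phi_2$ such that $\phi\circ T$ is orthogonal in $L^2(G)$ to $\langle X,\mathbf I\rangle$. Being invariant and of mean zero, $\phi\circ T$ is then orthogonal to all affine functions. Hence
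\[ 2\int\phi^2d\mu\leq\int|\nabla(\phi\circ T)|^2dG\leq\int|\nabla\phi|^2d\mu .\]
This forces $\phi$ to be a multiple of $\phi_2$, with equality throughout. Equality on the right means $|(\nabla T)T|=|T|$, so $(\nabla T)T=T$ almost everywhere. Gaussian integration by parts now gives
\[0=\int|T|^2\langle X,\mathbf I\rangle\,dG=2\int\langle T,\mathbf I\rangle\,dG .\]
This is impossible, because $T$ takes its values in $\tilde K$ almost surely.
\end{proof}

\begin{lemma}\label{reg}
The following hold.
\begin{itemize}
\item[(a)] $|\nabla^jh|\leq C_j|v|^{p-\gamma}\rho^{\gamma-j}$ for all $j\geq0$.
\item[(b)] Near a mixed ridge $h=c(z)\Re\zeta^\gamma+o(\rho^\gamma)$ locally uniformly, where $z$ is the orthogonal projection of $v$ on the ridge. The function $c$ on $F$ is continuous, alternating, not identically zero, homogeneous of degree $p-\gamma$, and $O(|z|^{p-\gamma})$. Near the other ridges $h=o(\rho^\gamma)$.
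\item[(c)] Let $S$ be alternating and homogeneous of degree $p-2\pm1$, with $|\nabla^jS|\leq C_j\rho^{-1-j}$ on the unit sphere. Then $\Delta\phi=S$ has an alternating solution which is homogeneous of degree $p\pm1$, vanishes on $\partial K$, and satisfies $|\nabla^j\phi|\leq C'_j\rho^{1-j}$ on the unit sphere.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $\phi$ is locally harmonic in $K$, lies locally in $H^1$, and vanishes on $\partial K$. Extended by zero, $|\phi|$ is subharmonic. On a ball centered on $V_{ij}$ it is therefore dominated by a harmonic function of the wedge $\{v_i,v_j>0\}$ which vanishes on the sides. Expanding the latter in homogeneous harmonic functions gives $|\phi|\leq C\rho_{ij}^{\gamma}$ for mixed pairs and $|\phi|\leq C\rho_{ij}^{2}$ for the others. A ball about $v$ whose radius is a small multiple of $\rho(v)$ meets at most one facet. Standard elliptic estimates on such balls give (a).

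Near $z\in F$ the cone coincides with a wedge. Expand $h$ in the homogeneous harmonic functions of that wedge, centered at $z$. The first is $\Re\zeta^\gamma$, and its coefficient $c(z)$ is a positive constant times the integral of $h\Re\zeta^\gamma$ over a small sphere. Thus $c$ is continuous. It is positive at points of $F$ inside the chamber, and such points exist because $m\geq2$. This proves (b).

In (c), Hardy's inequality shows that $S$ lies in $H^{-1}$ of the spherical section. By Lemma \ref{gap} neither $p-1$ nor $p+1$ is one of the degrees $p,p_2,\dots$, so there is a homogeneous solution which is locally in $H^1$. For a large constant $C$, the functions $b_{ij}=C(v_i+v_j)-\rho_{ij}$ satisfy $\rho_{ij}\leq b_{ij}\leq C'\rho_{ij}$ on $K$, and $-\Delta b_{ij}=1/\rho_{ij}\geq1/b_{ij}$. Their minimum $b$ is then comparable to $\rho$ and satisfies $-\Delta b\geq1/b$ weakly. On $K\cap\{\frac12<|v|<2\}$, write $\phi$ as a solution with zero boundary values plus a harmonic function. The first summand is $O(b)$ by the maximum principle. The second is $O(\rho^\gamma)$ on the unit sphere by the first paragraph. The derivative bounds follow as in (a).
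\end{proof}

\section{The lattice near an obtuse ridge}\label{plane}

Fix a mixed pair $(i,j)$ and send a vertex $v$ to $v_{ij}:=(\bx_i,\bx_j,l)$. The image is a planar multigraph. Its vertex $(x,y,0)$ is joined once to $(x+1,y,1)$, once to $(x,y-1,1)$, and $N-2$ times to $(x,y,1)$. Let $\Omega_\perp=\{x,y\geq1\}$, and define $H$ and $\cE$ on $\Omega_\perp$ as before. The outer neighbors of $\Omega_\perp$ are the vertices $(0,y,0)$ and $(x,0,1)$. We measure positions from the corner of the wedge, replacing $(v_i,v_j)$ in \eqref{zeta} by $(x-l/N,\ y-(1-l)/N)$. The function $\fh_0=\Re\zeta^\gamma$ then vanishes at all outer neighbors.

\begin{lemma}\label{planar}
There is a real function $\fh$ on $\Omega_\perp$ with $H\fh=0$ such that, on $\Omega_\perp$ and its outer neighbors,
\[ \fh=\fh_0(\zeta)+\fh_2(\zeta)+\fh_{3,l}(\zeta)+\kappa_0\Re\zeta^{-\gamma}+O(|\zeta|^{\gamma-4}),\qquad
\kappa_0=-\frac{\Gamma(1+\gamma)}{4^\gamma\,\Gamma(1-\gamma)\cos\pi\gamma}\neq0 .\]
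Here $\fh_2$ and $\fh_{3,l}$ are smooth on the closed wedge minus the origin, and homogeneous of degrees $\gamma-2$ and $\gamma-3$. The function $\fh_2$ does not depend on $l$.
\end{lemma}

\begin{proof}
Put $\beta=\theta-\pi/2$ and $s=e^w$, and define
\[ P=\frac{1+se^{-\ii\beta}}{1-se^{-\ii\beta}},\qquad Q=\frac{1+se^{\ii\beta}}{1-se^{\ii\beta}},\qquad R=\frac{1-\ii s}{1+\ii s},\qquad E=P^{x-l}Q^{y+l-1}R^{x-y}.\]
We claim that $QR+R/P+(N-2)Q/P=N$. This holds at $s=0$ and $s=\infty$. The possible poles are simple and lie at $e^{-\ii\beta}$, $-e^{\ii\beta}$, and $\ii$. At the first two the residue is a multiple of $\cot(\theta/2)+(N-2)\cot\theta$, which vanishes as $\cos\theta=-1/(N-1)$. At the third we have $Q=-1/P$. The claim follows. Replacing $s$ by $-s$ inverts $P,Q,R$ and gives a second identity. Together the two identities say that $E$ equals the average of its neighbors at every vertex of the planar graph.

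For $|\Im w|<\pi/2$ define
\[ M(w)=\exp\int_0^\infty\frac{\coth(\theta t/2)}{\cosh(\pi t/2)}\cdot\frac{1-\cos tw}{t}\,dt .\]
The classical integral $\int_0^\infty\frac{\cosh(\theta t/2)\sin tw}{t\cosh(\pi t/2)}dt=\arctan\frac{\sinh w}{\cos(\theta/2)}$ shows that, for real $w$,
\[ \frac{M(\ii\theta/2+w)}{M(\ii\theta/2-w)}=\frac{\cos(\theta/2)+\ii\sinh w}{\cos(\theta/2)-\ii\sinh w}=\frac{P(\ii\theta/2+w)}{P(\ii\theta/2-w)} ,\]
where $P$ is viewed as a function of $w$. So $M/P$ is invariant under $w\mapsto\ii\theta-w$, and by conjugation $M/Q$ is invariant under $w\mapsto-\ii\theta-w$. The formula $M(w)=M(\ii\theta-w)P(w)/P(\ii\theta-w)$ introduces no poles for $\pi/2\leq\Im w<\theta+\pi/2$. Since $\theta>\pi/2$, this formula and its conjugate continue $M$ holomorphically to $|\Im w|\leq\pi$.

Let $\tilde\fh(x,y,l)$ be the sum of the residues of $ME\,dw$ in this strip. It has the averaging property because $E$ does. At $(0,y,0)$ the integrand is $(M/Q)(Q/R)^y$. The reflection $w\mapsto-\ii\theta-w$ sends $(Q,R)$ to $(-1/R,-1/Q)$, so it preserves this integrand. It also exchanges the only two possible poles, $-\ii\beta$ and $-\ii\pi/2$, and changes the sign of $dw$. Hence $\tilde\fh(0,y,0)=0$. At $(x,0,1)$ the integrand is $(M/P)(PR)^x$, and $\tilde\fh(x,0,1)=0$ in the same way. So $H\tilde\fh=0$ on $\Omega_\perp$.

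All poles lie on the imaginary $w$-axis, and $w\mapsto-\bar w$ sends $ME$ to $-\overline{ME}$. Integrating around a rectangle of height $2\pi$ and pairing its left and right halves gives
\begin{equation}\label{hankel}
\tilde\fh=-2\Re\frac1{2\pi\ii}\int ME\,\frac{ds}{s}.
\end{equation}
The contour runs from $e^{-\ii\pi}$ along the negative axis, counterclockwise around a small circle, and back to $e^{\ii\pi}$. We take the circle to have radius $1/|\zeta|$. On the negative axis $|R|=1$ and $|P|=|Q|\leq e^{-c_0|s|}$ for some $c_0>0$. So the part of the contour with $|s|>|\zeta|^{-2/3}$ contributes less than any power of $1/|\zeta|$.

To expand $M$ at $s=0$, write
\[ (\log M)'(w)=\frac1{2\ii}\,\mathrm{p.v.}\!\int_\RR\frac{\coth(\theta t/2)}{\cosh(\pi t/2)}e^{\ii tw}dt \]
and move the contour to $\Im t=-4$. It passes the poles $0$, $-\ii$, $-3\ii$, and $-2\gamma\ii$. With real constants $C_0$ and $C_1$ we obtain
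\[ \log M=C_0-\gamma\log s+2s\cot(\theta/2)+C_1s^3-\frac{s^{2\gamma}}{\cos\pi\gamma}+O(|s|^4).\]
The reflection formulas multiply $M(se^{\mp\ii\theta})$ by rational functions of $s$, and so extend this expansion to $|\arg s|\leq\pi$. Direct expansion, using $\cos\theta=-1/d$, gives
\[\log E=2s\zeta-2s\cot(\theta/2)+s^3\Lambda+O(|s|^5|\zeta|),\]
where $\Lambda$ is a real-linear function of $\zeta$ plus a constant depending on $l$. Therefore
\[ ME=e^{C_0}s^{-\gamma}e^{2s\zeta}\Bigl(1+s^3(\Lambda+C_1)-\frac{s^{2\gamma}}{\cos\pi\gamma}+O\bigl(|s|^4+|s|^6|\zeta|^2\bigr)\Bigr)\]
on the remaining part of the contour. Insert this in \eqref{hankel} and use Hankel's formula
\[\frac1{2\pi\ii}\int s^{-\alpha-1}e^{2s\zeta}ds=\frac{(2\zeta)^\alpha}{\Gamma(1+\alpha)}\]
with $\alpha=\gamma,\ \gamma-3,\ -\gamma$. The errors are uniform because $\Re\zeta\geq|\zeta|\cos(\theta/2)$. A real multiple $\fh$ of $\tilde\fh$ has the stated expansion.
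\end{proof}

Put $\ell_*=\fh-\fh_0$. This function is $O(|\zeta|^{\gamma-2})$, and its differences along edges are $O(|\zeta|^{\gamma-3})$. Since $\gamma<2$, it has finite energy and is a limit in energy of its smooth truncations. Choose a finitely supported function $\ell$ on $\Omega_\perp$ and write
\begin{equation}\label{eta}
\ff=\fh_0+\ell,\qquad \lambda=\ff-\fh=\ell-\ell_*,\qquad \eta^2=\cE(\lambda).
\end{equation}
We assume $\eta\leq1$, and at the very end we let $\eta\to0$. Fix a smooth function $\chi$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and set $\chi_L=\chi(|\zeta|/L)$.

\begin{lemma}\label{kappa}
There are constants $C_2,C_3$ and $\kappa\neq0$, independent of $\ell$, such that as $L\to\infty$
\[ \langle\chi_L\ff,H\ff\rangle=C_2L^{2\gamma-2}+C_3L^{2\gamma-3}+\kappa+\eta^2+o(1).\]
\end{lemma}

\begin{proof}
As $H\ff=H\lambda$, the left side equals $\langle\chi_L\lambda,H\lambda\rangle+\langle\lambda,H(\chi_L\fh)\rangle$. The first term tends to $\eta^2$. For the second, note that
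\[H(\chi_L\fh)(v)=2\sum_{v'\sim v}\bigl(\chi_L(v)-\chi_L(v')\bigr)\fh(v')\]
is supported where $|\zeta|\asymp L$, and that $\lambda=-\ell_*$ there for large $L$. The edge vectors at $v$ sum to zero, so $\ell_*$ contributes only $O(L^{\gamma-4})$ to this expression. By Taylor's formula,
\[ H(\chi_L\fh)=-c_0L^{\gamma-2}\Delta(\chi_1\fh_0)(\zeta/L)+L^{\gamma-3}G_l(\zeta/L)+O(L^{\gamma-4}),\]
with $c_0>0$ and $G_l$ smooth. Multiply by the expansion of $-\ell_*$ and sum, using the Euler--Maclaurin formula at the two sides of the wedge. The terms $\fh_2$ and $\fh_{3,l}$ contribute $C_2L^{2\gamma-2}+C_3L^{2\gamma-3}+O(L^{2\gamma-4})$, and the remainder contributes $O(L^{2\gamma-4})$. The contribution of $\kappa_0\Re\zeta^{-\gamma}$ tends to a positive multiple of
\[ \kappa_0\int_{|\arg\zeta|<\theta/2}\Re(\zeta^{-\gamma})\,\Delta(\chi_1\fh_0)=-2\gamma\kappa_0\int_{-\theta/2}^{\theta/2}\cos^2(\gamma\varphi)\,d\varphi=-\pi\kappa_0 ,\]
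by Green's formula. This limit is the nonzero constant $\kappa$.
\end{proof}

\section{An approximate heat kernel}\label{approx}

The polyhedron $D$ is not a translate of $K$, so we first straighten it. Split $v=(v',v'')$ into its two halves and let $\Sigma$ be the sum of the entries of $v''$. Then
\[ \Phi(v)=\Bigl(\frac{\Sigma}{\Sigma+1/2}\,(v'+\one/N),\ v''\Bigr)\]
is a $\Gamma$-equivariant bijection from $D$ to $K$ which respects the facets away from the origin. Its rescaling $\Phi_\eps(v)=\eps\Phi(v/\eps)$ is smooth in $(v,\eps)$ for $|v|\gg\eps$, and
\[\Phi_\eps(v)=v+\eps\xi(v)+O(\eps^2/|v|),\qquad \xi(v)=\bigl(\one/N-v'/(2\Sigma),\ 0\bigr).\]
The vector field $\xi$ is homogeneous of degree zero.

By Lemma \ref{reg} there are alternating functions $h_1$ and $h_2$, of degrees $p-1$ and $p+1$, which vanish on $\partial K$ and satisfy
\begin{equation}\label{correctors}
\Delta k_0=0,\qquad \Delta k_1=-k_0,\qquad\text{where}\quad k_0=h_1+\xi\cdot\nabla h,\quad k_1=h_2-\tfrac12(\xi\cdot v)h .
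\end{equation}
Indeed, the resulting source terms involve at most two derivatives of $h$, since $\Delta h=0$. Define three functions on $\Omega$ by
\[ q=|\Phi|^2,\qquad g=h_2\circ\Phi,\qquad f(v)=(h+h_1)(\Phi(v))+\sum_{(i,j)\text{ mixed}}c(z_{ij})\,\ell(v_{ij}).\]
Here $z_{ij}$ is the orthogonal projection of $v$ on $V_{ij}$, and $c$ is taken to be zero off $F$. Both $f$ and $g$ are alternating. Our approximation to $u(t)$ will be a multiple of
\[ w(t)=t^{-\nu}e^{-q/4t}\,(f+g/t).\]

We study $w$ on the rescaled graph $\eps\Omega$. There we write $H_\eps$ for $\eps^{-2}H$, and set
\[ \langle\phi,\phi'\rangle_\eps=\eps^d\sum\phi\phi',\qquad \|\phi\|_0^2=\langle\phi,\phi\rangle_\eps,\qquad \|\phi\|_1^2=\|\phi\|_0^2+\langle\phi,H_\eps\phi\rangle_\eps .\]
Let $\|\cdot\|_{-1}$ be the norm dual to $\|\cdot\|_1$. For fixed $i\neq i'$, the paths with steps $\bb_i,-\bb_{i'},\bb_i,\dots$ partition the vertices. Along each of them $\bx_i$ changes by one every two steps. The one-dimensional Hardy inequality on these paths gives
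\begin{equation}\label{hardy}
\|\phi/(\eps+\rho)\|_0\leq C\|\phi\|_1,\qquad\text{and hence}\qquad \|\phi\|_{-1}\leq C\|(\eps+\rho)\phi\|_0 .
\end{equation}

Let $\tau\in[0,1]$. An \emph{admissible family} with parameter $\tau$ and \emph{symbol} $\alpha$ is a family of functions on $\eps\Omega$ of the form
\[ W_\eps(\eps v)=\eps^p\bigl[\alpha(\eps^2q)f+\eps^2\tilde\alpha(\eps^2q)g\bigr](v),\]
where $\alpha(q)$ and $\tilde\alpha(q)$ are $e^{-\tau q/4}$ times polynomials in $q$ and $\tau$. The main example and its residual are
\[ \cW_\eps(\tau)=\eps^pe^{-\tau\eps^2q/4}(f+\tau\eps^2g),\qquad \cR_\eps(\tau)=(H_\eps-\nu\tau-\tau^2\partial_\tau)\cW_\eps(\tau).\]
With $\tau=1/(\eps^2t)$, the chain rule gives
\begin{equation}\label{scaling}
w(t)=t^{-\nu}\eps^{-p}\,\cW_\eps(\tau),\qquad (\partial_t+H)w(t)=t^{-\nu}\eps^{2-p}\,\cR_\eps(\tau).
\end{equation}

From now on, constants written $C$ do not depend on $\ell$ or on the cutoff parameter $L$, although rates of convergence may. All estimates are uniform in $\tau$. We write $A\lesssim A'$ for $|A|\leq C(1+|v|)^Ce^{-\tau|v|^2/5}A'$. Lemma \ref{reg} and the inequality $p>2$ give two descriptions of an admissible family, for $L$ large in terms of $\ell$.
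\begin{itemize}
\item[(O)] Where $\rho\geq L\eps/4$, we have $W_\eps=(\alpha h+\eps\alpha h_1+\eps\tilde\alpha h_2)\circ\Phi_\eps$, with $\alpha,\tilde\alpha$ evaluated at $|v|^2$. This is smooth in $(v,\eps)$ and vanishes on $\partial(\eps D)$. Its derivatives of order $j$ are $\lesssim\rho^{\gamma-j}$.
\item[(I)] Where $\rho=O(L\eps)$, we have $W_\eps\lesssim C_{L,\ell}\,\eps^\gamma$. Locally uniformly near $z\in F$,
\[\eps^{-\gamma}W_\eps=\alpha(|z|^2)\,c(z)\,\ff(v_{ij})+o(1).\]
Near the other ridges $\eps^{-\gamma}W_\eps=o(1)$.
\end{itemize}
In (I), $v_{ij}$ denotes the projection of the unscaled vertex. The vertices which project to a given planar vertex form a translate of a fixed lattice of rank $d-2$. We normalize the measure $dz$ on $F$ so that this lattice has density one. Points where three coordinates vanish have codimension at least three. So dominated convergence turns sums over the region in (I) into integrals over $F$.

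\begin{proposition}\label{sums}
Let $W,W'$ be admissible, with parameters $1,\tau$ and symbols $\alpha,\alpha'$. There are polynomials $P_0,P_1$ of degree at most three, with coefficients bounded in $\tau$, such that as $\eps\to0$
\begin{align*}
\langle W_\eps,W'_\eps\rangle_\eps&=P_0(\eps)+o(\eps^{2\gamma}),\\
\langle W_\eps,H_\eps W'_\eps\rangle_\eps&=P_1(\eps)+\eps^{2\gamma}(\kappa+\eta^2)\int_F\alpha(|z|^2)\alpha'(|z|^2)\,c(z)^2\,dz+o(\eps^{2\gamma}).
\end{align*}
\end{proposition}

\begin{proof}
We prove the second formula. Call its left side $Z(\eps)$, and write its second term as $b\,\eps^{2\gamma}$. We first fix $\eps$ and study $Z(\eps')$ for $\eps'\in[\eps,4\eps]$. Let $\rho'_{ij}$ be the distance to the affine subspace where the $i$th and $j$th facet hyperplanes of $\eps'D$ meet, in the units of \eqref{zeta}. Split the sum defining $Z(\eps')$ using
\begin{equation}\label{cutoff}
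\chi^{\mathrm{out}}=\prod_{i<j}\bigl(1-\chi(\rho'_{ij}/L\eps)\bigr)\qquad\text{and}\qquad\chi^{\mathrm{in}}=1-\chi^{\mathrm{out}} .
\end{equation}

For the outer part, take a smooth partition of unity, independent of $\eps'$, subordinate to balls whose radii $\varrho$ are a small multiple of $\rho$. Each ball meets at most one facet, and we extend $h,h_1,h_2$ smoothly across it with the same bounds. Since $\sum\bb_i=0$, the summand on each level is a smooth function of $(v,\eps')$ down to $\eps'=0$. By (O) its derivatives of order $j$ are $O(A\varrho^{-j})$, where $A$ is $\varrho^{2\gamma-2}$ times a rapidly decreasing function of $|v|$. Apply Poisson summation along the facet, the Euler--Maclaurin formula across it, and Taylor's formula in $\eps'$. The contribution of the ball is then a cubic polynomial in $\eps'$, up to an error $O(A\varrho^{d-4}\eps^4)$. The sets $V_{ij}$ have codimension two, so the errors add up to at most
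\[ C\eps^4\int_{L\eps/4}^\infty\varrho^{2\gamma-6}\,\varrho\,d\varrho\leq CL^{2\gamma-4}\eps^{2\gamma}.\]

By (I), the inner part equals
\[ \eps'^{\,2\gamma}\Bigl(\langle\chi_{L\eps/\eps'}\ff,H\ff\rangle\int_F\alpha\alpha'c^2\,dz+o(1)\Bigr).\]
Now apply Lemma \ref{kappa}. The key point is that $\eps'^{\,2\gamma}(L\eps/\eps')^{2\gamma-j}$ is a constant multiple of $\eps'^{\,j}$. Letting $\eps\to0$ and then $L\to\infty$, we find cubic polynomials $P^{(\eps)}$ with
\[ \sup_{\eps\leq\eps'\leq4\eps}\bigl|Z(\eps')-b\,\eps'^{\,2\gamma}-P^{(\eps)}(\eps')\bigr|=o(\eps^{2\gamma}).\]
Comparing $P^{(\eps)}$ and $P^{(\eps/2)}$ on $[\eps,2\eps]$ shows that their $j$th coefficients differ by $o(\eps^{2\gamma-j})$. As $2\gamma>3$, these differences are summable over dyadic scales. So $P^{(\eps)}$ can be replaced by a fixed polynomial, as claimed.

The proof of the first formula is the same. The summand now has two more powers of $\rho$, so the outer error is $O(\eps^4)$ and the inner part is $O(\eps^{2\gamma+2})$.
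\end{proof}

For a constant $J\geq1$, to be fixed in Lemma \ref{poincare}, define the weight
\[ \psi(v)=\tfrac14\int_0^{|v|}\min(t,J)\,dt .\]

\begin{proposition}\label{residual}
For $j=0,1,2$ and $\tau\in[0,1]$,
\[ \|e^{-\psi}\partial_\tau^j\cR_\eps(\tau)\|_{-1}+\|e^{\psi}\cR_\eps(1)\|_{-1}\leq(C\eta+o(1))\,\eps^\gamma\qquad\text{as }\eps\to0 .\]
\end{proposition}

\begin{proof}
In both terms the weight makes the factor implicit in $\lesssim$ decay exponentially, so we suppress the weights. Split by \eqref{cutoff} with $\eps'=\eps$.

In the outer region we use \eqref{taylor}. Put $\cL=-\Delta-\nu\tau-\tau^2\partial_\tau$. For any function $k(v,\tau)$,
\[ \cL\bigl(e^{-\tau|v|^2/4}k\bigr)=e^{-\tau|v|^2/4}\bigl(-\Delta+\tau(v\cdot\nabla-p)-\tau^2\partial_\tau\bigr)k .\]
Let $U_0=e^{-\tau|v|^2/4}h$ and $U_1=e^{-\tau|v|^2/4}(h_1+\tau h_2)$. Then $\cL U_0=0$. Also $U_1+\xi\cdot\nabla U_0=e^{-\tau|v|^2/4}(k_0+\tau k_1)$, which $\cL$ annihilates by \eqref{correctors}. These two identities say that the terms of order $1$ and $\eps$ in $\cL\bigl((U_0+\eps U_1)\circ\Phi_\eps\bigr)$ vanish. By the chain rule, what remains involves at most two derivatives of $U_0$ and $U_1$, and it is $\lesssim\eps^2|v|^{p-3}\rho^{-1}$. The same holds for its $\tau$-derivatives. By \eqref{hardy} this part has dual norm $O(\eps^2)=o(\eps^\gamma)$.

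The fourth-order remainder in \eqref{taylor} is $\lesssim\eps^2\rho^{\gamma-4}$. By \eqref{hardy} its dual norm is at most
\[ C\eps^2\Bigl(\int_{L\eps/4}^\infty\varrho^{2\gamma-6}\varrho\,d\varrho\Bigr)^{1/2}\leq CL^{\gamma-2}\eps^\gamma .\]
The third-order term has the form $\pm\eps G$, with $G\lesssim\rho^{\gamma-3}$ and $\nabla G\lesssim\rho^{\gamma-4}$. The edges in direction $\bb_1$ match the two levels. Grouping the terms of $\langle\pm\eps G,\phi\rangle_\eps$ along these edges puts a difference on either $G$ or $\phi$, and gives the same bound.

In the inner region let $\alpha=\partial_\tau^je^{-\tau|z|^2/4}$. By (I), and since $H\ff=H\lambda$,
\[\chi^{\mathrm{in}}\,\partial_\tau^j\cR_\eps=\eps^{\gamma-2}\bigl(\alpha\,c(z)\,(\chi_LH\lambda)(v_{ij})+o(1)\bigr),\]
with a dominated error. By \eqref{hardy} the error has dual norm $o(\eps^\gamma)$. The function $\chi_LH\lambda-H(\chi_L\lambda)$ is $O(L^{\gamma-4})$ and is supported where $|\zeta|\asymp L$. So replacing $\chi_LH\lambda$ by $H(\chi_L\lambda)$ costs at most $CL^{\gamma-2}\eps^\gamma$. What is left equals $H_\eps\Lambda$, up to another dominated error, where
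\[\Lambda=\eps^\gamma\sum_{(i,j)\text{ mixed}}\alpha\,c(z_{ij})\,(\chi_L\lambda)(v_{ij}).\]
(The weight is included in $\Lambda$.) Finally,
\[\|H_\eps\Lambda\|_{-1}^2\leq\langle\Lambda,H_\eps\Lambda\rangle_\eps\leq\bigl(C\cE(\chi_L\lambda)+o(1)\bigr)\eps^{2\gamma}.\]
Let $\eps\to0$ and then $L\to\infty$, and use $\cE(\chi_L\lambda)\to\eta^2$.
\end{proof}

\section{Enumerating nonnesting colored permutations}\label{enum}

Fix $\gamma'$ with $\gamma<\gamma'<2$. Let $V_J=\frac12v\cdot\nabla\psi-|\nabla\psi|^2$. This potential equals $|v|^2/16$ for $|v|\leq J$, increases with $J$, and tends to infinity with $|v|$.

\begin{lemma}\label{poincare}
There are $J$, $c_0>0$, and $C$, independent of $\ell$, such that for small $\eps$ and all alternating $\phi$,
\[ 2\langle\phi,(H_\eps+V_J)\phi\rangle_\eps\geq(\nu+\gamma')\|\phi\|_0^2+c_0\|\phi\|_1^2-C\langle\phi,e^{-\psi}\cW_\eps(0)\rangle_\eps^2 .\]
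\end{lemma}

\begin{proof}
Since $V_J\geq0$, it suffices to prove this with $c_0=0$ and with $\gamma'$ replaced by some $\gamma''\in(\gamma',2)$. Since $\|e^{-\psi}(\cW_\eps(0)-h\circ\Phi_\eps)\|_0\to0$, we may also replace $\cW_\eps(0)$ by $h\circ\Phi_\eps$, which does not involve $\ell$.

If the inequality fails, there are $\eps_n\to0$ and $\phi_n$ with $\|\phi_n\|_0=1$ which violate it for $J=C=n$. Their energies and the sums $\langle\phi_n,V_1\phi_n\rangle_{\eps_n}$ are bounded. By Rellich's theorem, a subsequence of their piecewise constant extensions converges in $L^2(V)$ to an alternating $\phi\in H^1(V)$ of norm one. The limit is supported in $\overline K$, so it lies in $H^1_0(K)$. It is orthogonal to $he^{-|v|^2/8}$.

We may assume that the difference quotients along $\bb_i$ have weak limits $g_i$. These satisfy $g_i-g_j=(\bb_i-\bb_j)\cdot\nabla\phi$, so $\sum g_i^2\geq|\nabla\phi|^2$. Therefore
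\[2\int\bigl(|\nabla\phi|^2+|v|^2\phi^2/16\bigr)\leq\nu+\gamma''.\]
By separation of variables, the alternating Dirichlet eigenvalues of $2(-\Delta+|v|^2/16)$ on $K$ are $p_j+2n+d/2$ for $n\geq0$, where $p_1=p$. The ground state is $he^{-|v|^2/8}$, with eigenvalue $\nu$. By Lemma \ref{gap} all other eigenvalues are at least $\nu+2$. This is a contradiction.
\end{proof}

Let $\se(t)$ be a time-dependent alternating function on $\Omega$ which decays faster than exponentially in space. Put $\eps=t^{-1/2}$ and $\hat\se(\eps v)=t^{\nu-p/2}\se(v)$, so that $\hat w=\cW_\eps(1)$ and $\|\hat\se\|_0^2=t^\nu\|\se\|^2$. Define
\[ X(t)=\|e^\psi\hat\se\|_0,\qquad X_1(t)=\|e^\psi\hat\se\|_1,\qquad Y(t)=\langle\se,f\rangle=\langle\hat\se,\cW_\eps(0)\rangle_\eps .\]

\begin{lemma}\label{close}
There is a constant $B\neq0$, with $B^2$ independent of $\ell$, such that for $\se=u-Bw$
\[ X(t)^2+\int_t^{2t}X_1(s)^2\,\frac{ds}s\leq\bigl(C\eta^2+o(1)\bigr)\,t^{-\gamma}\qquad\text{as }t\to\infty .\]
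\end{lemma}

\begin{proof}
For a general $\se$, let $\sr$ be $t$ times the rescaling of $(\partial_t+H)\se$, and let $\phi=e^\psi\hat\se$. Differentiation gives
\[ t\frac{d}{dt}X^2=\nu X^2-\langle(v\cdot\nabla\psi)\phi,\phi\rangle_\eps-2\langle e^\psi\phi,H_\eps e^{-\psi}\phi\rangle_\eps+2\langle e^\psi\sr,\phi\rangle_\eps .\]
On an edge, with primes marking the values at the second endpoint,
\[(e^\psi\phi-e^{\psi'}\phi')(e^{-\psi}\phi-e^{-\psi'}\phi')=(\phi-\phi')^2-2\phi\phi'\bigl(\cosh(\psi-\psi')-1\bigr).\]
Hence $\langle e^\psi\phi,H_\eps e^{-\psi}\phi\rangle_\eps\geq\langle\phi,(H_\eps-|\nabla\psi|^2-C\eps)\phi\rangle_\eps$. By Lemma \ref{poincare}, for large $t$,
\begin{equation}\label{ode1}
t\frac d{dt}X^2+\gamma'X^2+\frac{c_0}2X_1^2\leq CY^2+C\|e^\psi\sr\|_{-1}^2 .
\end{equation}
Also $t\,dY/dt=-\langle\hat\se,\cR_\eps(0)\rangle_\eps+\langle\sr,\cW_\eps(0)\rangle_\eps$. So Proposition \ref{residual} gives, for large $t$,
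\begin{equation}\label{ode2}
\Bigl|t\frac{dY}{dt}\Bigr|\leq Ct^{-\gamma/2}X_1+C\|e^\psi\sr\|_{-1}.
\end{equation}

First suppose $\sr=0$ for $t\geq t_0$, where $t_0$ is large. Let $Y_*$ be the maximum of $|Y|$ on an interval $[t_0,t_1]$. By \eqref{ode1}, both $X^2$ and the integrals of $X_1^2\,ds/s$ over dyadic subintervals are at most $C(X(t_0)^2+Y_*^2)$. By \eqref{ode2}, the total variation of $Y$ on the interval is at most $Ct_0^{-\gamma/2}(X(t_0)+Y_*)$. Since $|Y(t_0)|\leq CX(t_0)$, it follows that $Y_*\leq CX(t_0)$, whatever $t_1$ is. So $Y$ has a limit $Y_\infty$, and
\begin{equation}\label{limit}
|Y_\infty-Y(t_0)|\leq Ct_0^{-\gamma/2}X(t_0).
\end{equation}

Apply this to $u$. We have $\langle w(t),f\rangle\to Y_w:=\int_Kh^2e^{-|v|^2/4}>0$. Put $B=Y_\infty/Y_w$ and $\se=u-Bw$. Now $Y\to0$, and $\sr=-B\cR_\eps(1)$ by \eqref{scaling}. Proposition \ref{residual} gives $\|e^\psi\sr\|_{-1}\leq(C|B|\eta+o(1))t^{-\gamma/2}$.

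By \eqref{ode1} the dyadic integrals of $X_1^2\,ds/s$ are bounded. Integrating \eqref{ode2} from infinity then gives $Y=O(t^{-\gamma/2})$. Using \eqref{ode1} again, with $\gamma'>\gamma$, we see that $X^2$ and these integrals are $O(t^{-\gamma})$. The first term on the right of \eqref{ode2} is therefore negligible, and $|Y|\leq(C|B|\eta+o(1))t^{-\gamma/2}$. A last use of \eqref{ode1} gives the required bound, with $CB^2$ in place of $C$. In particular
\begin{equation}\label{leading}
t^\nu\|u(t)\|^2\to B^2\int_Kh^2e^{-|v|^2/2},
\end{equation}
so $B^2$ does not depend on $\ell$.

It remains to show that $B\neq0$. If $B=0$, then $X(t)\to0$ for the solution $u$. Take $t_0$ large, and solve $(\partial_t+H)\se=0$ from time $t_0$, starting with the restriction of $w(t_0)$ to a very large ball. Then $Y(t_0)$ is close to $Y_w$ and $X(t_0)\leq C$, so $Y_\infty\neq0$ by \eqref{limit}. On the other hand, $\se(t_0)$ is finitely supported and $u(t_0)$ is positive in the chamber. So $|\se(t)|$ is at most a constant multiple of $|u(t)|$ at $t=t_0$, and hence for all $t\geq t_0$ by the maximum principle in the chamber. This forces $Y_\infty=0$, a contradiction.
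\end{proof}

Lemma \ref{close} determines $u(t)$ only up to a relative error $\eta\,t^{-\gamma/2}$. We now compute $\|u(t)\|^2$ in a way which is quadratic in this error.

\begin{proof}[Proof of Theorem \ref{expansion}]
Let $\mathcal P$ be the span of $\log t$, $1$, $t^{-1/2}$, $t^{-1}\log t$, $t^{-1}$, and $t^{-3/2}$. Call a function of $t$ \emph{harmless} if it differs from an element of $\mathcal P$ by at most $(C\eta^2+o(1))t^{-\gamma}$. We have
\[\|u(t)\|^2=2B\langle u(t),w(t)\rangle-B^2\|w(t)\|^2+\|\se(t)\|^2 .\]
After multiplication by $t^\nu$, the last two terms are harmless, by Proposition \ref{sums} and Lemma \ref{close}.

For the first term, differentiate $\langle u(s),w(2t-s)\rangle$ in $s$ to get
\[ \langle u(t),w(t)\rangle=\langle u(1),w(2t-1)\rangle-\int_1^t\bigl\langle u(s),[(\partial_t+H)w](2t-s)\bigr\rangle\,ds .\]
Since $u(1)$ decays rapidly, $t^\nu\langle u(1),w(2t-1)\rangle$ has an expansion in powers of $1/t$, so it is harmless. By \eqref{scaling} with $\eps=s^{-1/2}$, the integral multiplied by $t^\nu$ equals
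\[ \mathcal I(t)=\int_1^t\Theta(s,s/t)\,\frac{ds}s,\qquad\text{where}\quad \Theta(s,\sigma)=(2-\sigma)^{-\nu}\Bigl\langle\hat u(s),\ \cR_\eps\Bigl(\frac{\sigma}{2-\sigma}\Bigr)\Bigr\rangle_\eps .\]

Write $\hat u=B\cW_\eps(1)+\hat\se$. Each $\partial_\tau^j\cR_\eps(\tau)$ is $H_\eps$ applied to an admissible family with symbol $\partial_\tau^je^{-\tau q/4}$, plus another admissible family. So Proposition \ref{sums} applies. By homogeneity,
\[\int_Fe^{-(1+\tau)|z|^2/4}c(z)^2\,dz=I\,(1+\tau)^{1+\gamma-\nu},\]
where $I>0$ by Lemma \ref{reg}(b). For $\tau=\sigma/(2-\sigma)$ we have $1+\tau=2/(2-\sigma)$. Hence, for $j=0,1,2$ and $\sigma\in[0,1]$,
\begin{equation}\label{Theta}
\partial_\sigma^j\Theta(s,\sigma)=\sum_{i=0}^3s^{-i/2}\Psi_{ij}(\sigma)+s^{-\gamma}\Psi^{(j)}(\sigma)+\mathrm{Err}_j(s,\sigma),
\end{equation}
where the $\Psi_{ij}$ are bounded and
\[\Psi(\sigma)=2^{1+\gamma-\nu}BI(\kappa+\eta^2)\,(2-\sigma)^{-1-\gamma}.\]
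By Proposition \ref{residual}, the contribution of $\hat\se$ to the error is at most $(C\eta+o(1))s^{-\gamma/2}X_1(s)$. So Lemma \ref{close} and the Cauchy--Schwarz inequality give
\[ \int_t^{2t}\sup_\sigma|\mathrm{Err}_j(s,\sigma)|\,\frac{ds}s\leq\bigl(C\eta^2+o(1)\bigr)t^{-\gamma}.\]

Taylor's formula reads $\Theta(s,\sigma)=\Theta(s,0)+\sigma\,\partial_\sigma\Theta(s,0)+\sigma^2\Theta_2(s,\sigma)$, where $\Theta_2$ is a weighted average of $\partial_\sigma^2\Theta$. It gives
\[ \mathcal I(t)=\int_1^t\Theta(s,0)\,\frac{ds}s+\frac1t\int_1^t\partial_\sigma\Theta(s,0)\,ds+\frac1{t^2}\int_1^t\Theta_2(s,s/t)\,s\,ds .\]
We insert \eqref{Theta} and treat its three parts in turn.
\begin{itemize}
\item The errors are harmless. In the first two integrals they converge at infinity because $\gamma>1$, and the tails have the required size. In the third they are small because $\gamma<2$.
\item The terms $s^{-i/2}$ contribute an element of $\mathcal P$ plus $O(t^{-2})$. For the third integral, substitute $s=\sigma t$ and extend the range to $\sigma\in[0,1]$.
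\item The term $s^{-\gamma}$ contributes an element of $\mathcal P$, plus $O(t^{-2})$, plus $t^{-\gamma}$ times
\[ -\frac{\Psi(0)}\gamma+\frac{\Psi'(0)}{1-\gamma}+\int_0^1\bigl(\Psi(\sigma)-\Psi(0)-\sigma\Psi'(0)\bigr)\sigma^{-1-\gamma}\,d\sigma .\]
\end{itemize}
The last expression is the analytic continuation in $\gamma$, from $\gamma<0$, of $\int_0^1\Psi(\sigma)\sigma^{-1-\gamma}d\sigma$. Euler's beta integral gives
\[ \int_0^1\sigma^{-1-\gamma}(2-\sigma)^{-1-\gamma}\,d\sigma=2^{-2-2\gamma}\,\frac{\Gamma(-\gamma)^2}{\Gamma(-2\gamma)},\]
and the right side is finite and nonzero when $3/2<\gamma<2$.

We have shown that $t^\nu\|u(t)\|^2-b\,t^{-\gamma}$ is harmless, where
\[ b=-2^{-\gamma-\nu}B^2I\kappa\,\frac{\Gamma(-\gamma)^2}{\Gamma(-2\gamma)}\neq0 .\]
The number $b$ does not depend on $\ell$. Neither does the element of $\mathcal P$, since each nonzero element of $\mathcal P$ dominates $t^{-\gamma}$. Letting $\eta\to0$ therefore improves the error to $o(t^{-\gamma})$. By \eqref{leading}, the coefficient of $\log t$ vanishes and the constant term is positive. The theorem now follows from \eqref{heat}, on replacing $4t$ by $t$.
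\end{proof}

The final step uses the theorem of Andr\'e, Chudnovsky, and Katz (see \cite{And} and \cite{BRS}). It states that if a D-finite power series has integer coefficients and positive radius of convergence, then its minimal differential operator is Fuchsian and has rational exponents at every point.

\begin{proof}[Proof of Theorem \ref{main}]
For $k=1$ the series is constant, and for $(k,r)=(2,1)$ it is the Catalan series. Both are D-finite. Suppose that $r(k-1)\geq2$ and that $\sum a_nx^n$ is D-finite.

Let $\mu$ be the spectral measure of $\mathcal A$ at $\delta$. It is symmetric and supported in $[-N,N]$, and its even moments are the $a_n$. Its Stieltjes transform
\[S(y)=\int\frac{d\mu(x)}{y-x}=\sum_{n\geq0}a_ny^{-2n-1}\]
is analytic off $[-N,N]$. By the theorem just quoted, on a small slit disc about $N$ it is a finite sum of terms $(y-N)^\alpha\log^j(y-N)$, with $\alpha$ rational, times holomorphic functions. By Stieltjes inversion, on an interval to the left of $N$ the measure $\mu$ has an integrable density of the same form in $N-x$. There is no atom at $N$, since $\|u(t)\|\to0$. Watson's lemma now shows that
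\[ e^{-Nt}\sum_{n\geq0}a_n\frac{t^{2n}}{(2n)!}=\int e^{-t(N-x)}\,d\mu(x)\]
has a complete asymptotic expansion in functions $t^{-\alpha}\log^jt$ with $\alpha$ rational. By Theorem \ref{expansion} and the uniqueness of such expansions, both $\nu$ and $\nu+\gamma$ are rational. This is impossible, because $\gamma$ is irrational.
\end{proof}

\section{Some extensions}\label{ext}

\subsection{Tangled diagrams}

Marberg \cite[\S5.4]{Mar} also asked for which $k$ and $r$ the numbers $\NC_k^{Tangle}(n,r)$ of $k$-noncrossing $r$-colored tangled diagrams on $[n]$ are P-recursive. The case $r=1$ is treated in \cite{CQRZ}. He expected that treatment to extend, and in contrast with Theorem \ref{main} it does.

\begin{proposition}
The series $\sum_{n\geq0}\NC_k^{Tangle}(n,r)x^n$ is D-finite for all positive integers $k$ and $r$.
\end{proposition}

\begin{proof}
By \cite[\S5.4]{Mar}, these diagrams correspond to the $k$-noncrossing $r$-colored partial matchings of $[2n]$ with the following property. If exactly one of $2i-1$ and $2i$ is isolated, then the other is a right endpoint when it is $2i-1$ and a left endpoint when it is $2i$. Deleting the isolated points leaves a complete matching of some $[j]$, together with a composition of $j$ into $n$ parts from $\{0,1,2\}$. The property makes this operation a bijection.

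By \cite{CDDSY}, the complete matchings in question are counted by closed walks with unit steps in a product of $r$ Weyl chambers of type $B_{k-1}$. By the reflection principle \cite{GZ}, their number is the constant term of $PS^j$, where $S=\sum_{i=1}^{r(k-1)}(z_i+z_i^{-1})$ and $P$ is a fixed Laurent polynomial. Hence $\NC_k^{Tangle}(n,r)$ is the constant term of $P(1+S+S^2)^n$. Such sequences are P-recursive by Lipshitz's theorem on diagonals \cite{Lip}; see \cite[\S4]{Mar}.
\end{proof}

\subsection{Other exponents}

Our expansion stops short of $t^{-2}$, and it reaches an irrational exponent only because the cone $K$ has obtuse ridges. These arise from the interaction of upper and lower arcs. The cones attached to set partitions have no obtuse ridges, so nothing above bears on the conjectures for set partitions in \cite{BX} and \cite[\S1.2]{Mar}.

The proof also leaves the arithmetic of the leading exponent undecided.

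\begin{question}
Is the exponent $\nu$ in Theorem \ref{expansion} irrational whenever $r(k-1)\geq2$?
\end{question}

\begin{thebibliography}{99}\small

\bibitem{And} Y. Andr\'e, S\'eries Gevrey de type arithm\'etique, I, \emph{Ann. of Math.} 151 (2000), 705--740.

\bibitem{BR} H. Blum and R. Rannacher, Finite element eigenvalue computation on domains with reentrant corners using Richardson extrapolation, \emph{J. Comput. Math.} 8 (1990), 321--332.

\bibitem{BPRT} B. Bogosel, V. Perrollaz, K. Raschel, and A. Trotignon, 3D positive lattice walks and spherical triangles, \emph{J. Combin. Theory Ser. A} 172 (2020); arXiv:1804.06245.

\bibitem{BRS} A. Bostan, K. Raschel, and B. Salvy, Non-D-finite excursions in the quarter plane, \emph{J. Combin. Theory Ser. A} 121 (2014), 45--63.

\bibitem{BX} M. Bousquet-M\'elou and G. Xin, On partitions avoiding 3-crossings, \emph{S\'em. Lothar. Combin.} 54 (2006), B54e.

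\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, \emph{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem{BEMY} S. Burrill, S. Elizalde, M. Mishna, and L. Yen, A generating tree approach to $k$-nonnesting partitions and permutations, \emph{Ann. Comb.} 20 (2016), 453--485; arXiv:1108.5615.

\bibitem{BMP} S. Burrill, M. Mishna, and J. Post, On $k$-crossings and $k$-nestings of permutations, \emph{DMTCS Proc.} AN (FPSAC 2010).

\bibitem{Caf} L. A. Caffarelli, Monotonicity properties of optimal transportation and the FKG and related inequalities, \emph{Comm. Math. Phys.} 214 (2000), 547--563.

\bibitem{CDDSY} W. Y. C. Chen, E. Y. P. Deng, R. R. X. Du, R. P. Stanley, and C. H. Yan, Crossings and nestings of matchings and partitions, \emph{Trans. Amer. Math. Soc.} 359 (2007), 1555--1575.

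\bibitem{CQRZ} W. Y. C. Chen, J. Qin, C. M. Reidys, and D. Zeilberger, Efficient counting and asymptotics of $k$-noncrossing tangled diagrams, \emph{Electron. J. Combin.} 16 (2009), R37.

\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi, and B. Maurey, The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems, \emph{J. Funct. Anal.} 214 (2004), 410--427.

\bibitem{Cor} S. Corteel, Crossings and alignments of permutations, \emph{Adv. in Appl. Math.} 38 (2007), 149--163.

\bibitem{DW} D. Denisov and V. Wachtel, Random walks in cones, \emph{Ann. Probab.} 43 (2015), 992--1044.

\bibitem{ENR} A. Elvey Price, A. Nessmann, and K. Raschel, Logarithmic terms in discrete heat kernel expansions in the quadrant, preprint (2023).

\bibitem{GW} T. Gallay and C. E. Wayne, Invariant manifolds and the long-time asymptotics of the Navier--Stokes and vorticity equations on $\RR^2$, \emph{Arch. Ration. Mech. Anal.} 163 (2002), 209--258.

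\bibitem{GZ} I. M. Gessel and D. Zeilberger, Random walk in a Weyl chamber, \emph{Proc. Amer. Math. Soc.} 115 (1992), 27--31.

\bibitem{GHR} L. Gohier, E. Humbert, and K. Raschel, Enumeration of walks in multidimensional orthants and reflection groups, arXiv:2501.05654.

\bibitem{HJR} L. Hillairet, H. Jenne, and K. Raschel, Lattice walks confined to an octant in dimension 3: (non-)rationality of the second critical exponent, arXiv:2112.03567.

\bibitem{Ken} R. Kenyon, The Laplacian and Dirac operators on critical planar graphs, \emph{Invent. Math.} 150 (2002), 409--439.

\bibitem{Lip} L. Lipshitz, The diagonal of a D-finite power series is D-finite, \emph{J. Algebra} 113 (1988), 373--378.

\bibitem{Mar} E. Marberg, Crossings and nestings in colored set partitions, \emph{Electron. J. Combin.} 20(4) (2013), P6; arXiv:1203.5738.

\bibitem{Mil} E. Milman, Spectral estimates, contractions and hypercontractivity, \emph{J. Spectr. Theory} 8 (2018), 669--714.

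\bibitem{ON} A. V. Osipov and A. N. Norris, The Malyuzhinets theory for scattering from wedge boundaries: a review, \emph{Wave Motion} 29 (1999), 313--340.

\bibitem{Ras} K. Raschel, Random walks in the quarter plane, discrete harmonic functions and conformal mappings, \emph{Stochastic Process. Appl.} 124 (2014), 3147--3178.

\bibitem{Yen} L. Yen, Crossings and nestings for arc-coloured permutations and automation, \emph{Electron. J. Combin.} 22(1) (2015), P1.14.

\end{thebibliography}

\end{document}
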